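\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{A short proof of the Milnor-Moore theorem for $L_\infty$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moreno-Fern\'andez showed that the higher brackets on the homology of a dg Lie algebra are the antisymmetrizations of higher products on the homology of its enveloping algebra, and deduced an $L_\infty$ version of the Milnor-Moore theorem. We obtain both results from a two-line identity between linear maps on the bar construction. The argument involves no induction, no sign computations and no formula for the higher brackets.
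\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the Milnor-Moore theorem for $L_\infty$ algebras, due to Moreno-Fern\'andez \cite{MF}, and of the algebraic theorem on which it rests. The algebraic statement is the following \cite[Thm.~2.1]{MF}. We prove it in Thm.~\ref{Transfer} and Prop.~\ref{Comparison}.

\begin{thm}\label{A}
Let $L$ be a dg Lie algebra over a field of characteristic zero, and let $\{\ell_n\}$ be the $L_\infty$ structure induced on $H=H_*(L)$ by a given contraction. The enveloping algebra $UL$ has an explicit contraction onto $\Lambda H$ whose induced $A_\infty$ structure $\{m_n\}$ satisfies
\begin{equation}\label{Main}
\ell_n(x_1,\dots,x_n)=\sum_{\sigma\in S_n}\chi(\sigma)\,m_n\left(x_{\sigma(1)},\dots,x_{\sigma(n)}\right)
\end{equation}
for all $n\geq 1$ and $x_1,\dots,x_n\in H$. In other words, $H\hookrightarrow\Lambda H$ is a strict $L_\infty$ embedding. Moreover, $(\Lambda H,\{m_n\})$ is $A_\infty$ isomorphic to Baranovsky's envelope of $(H,\{\ell_n\})$.
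\end{thm}

For a minimal $L_\infty$ algebra $\g$, the envelope $U_t(\g)$ of \cite[Def.~2.4]{MF} is $\Lambda\g$ with an $A_\infty$ structure induced by a contraction of $\Omega\cC(\g)$, the cobar construction on the Quillen chains. The topological statement is \cite[Thm.~4.1]{MF}. We prove it in Section \ref{SecMM}.

\begin{thm}\label{B}
Let $X$ be a simply connected CW-complex. Give $\g=\pi_*(\Omega X)\otimes\Q$ any $L_\infty$ structure $\{\ell_n\}$ in which $\ell_1=0$ and $\ell_2$ is the Samelson bracket, for instance one representing the rational homotopy type of $X$. Then $H_*(\Omega X;\Q)$ has an $A_\infty$ structure $\{m_n\}$, with $m_1=0$ and $m_2$ the Pontryagin product, which identifies it with $U_t(\g)$ and makes the Hurewicz map $h\colon\g\to H_*(\Omega X;\Q)$ a strict $L_\infty$ embedding:
\[
h\,\ell_n(x_1,\dots,x_n)=\sum_{\sigma\in S_n}\chi(\sigma)\,m_n\left(hx_{\sigma(1)},\dots,hx_{\sigma(n)}\right).
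\]
\end{thm}

The idea is as follows. An $L_\infty$ morphism $H\to L$ gives a chain map from $\cC(H)$ to the bar construction of $UL$. If the contracting homotopy of $UL$ kills the components of the morphism, then projecting each letter to $\Lambda H$ gives another chain map (Lemma \ref{Key}). If the projection kills the higher components, this new map is plain symmetrization, and the fact that it commutes with the differentials is (\ref{Main}). Theorem \ref{A} comes from the morphism supplied by homotopy transfer, and Theorem \ref{B} from the universal morphism $\g\to\cL\cC(\g)$.

The proof in \cite{MF} also contracts $UL$ by means of the PBW theorem. It then matches the two recursive transfer formulas by induction on the arity, regrouping signed sums over shuffles. That step disappears here. The closest precedent for our argument is due to Baranovsky \cite{Bar}, who proves (\ref{Main}) for his own envelope by composing $\cC(\g)\to B\Omega\cC(\g)$ with a perturbed projection. He needs a particular homotopy on the cobar construction, built from permutahedra, and a separate computation of $m_2$. We use a more general class of morphisms, which is what yields Theorem \ref{A}, and we replace his homotopy by the choice of a linear complement. In exchange, we do not obtain his naturality for strict morphisms, which is not part of either theorem. Khoroshkin and Tamaroff \cite{KT} construct a structure satisfying (\ref{Main}) from a derived PBW theorem for operads, and Getzler \cite{Get26} gives an explicit homotopy on the cobar construction.

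The computation in Lemma \ref{Key} is not new. It is the gauge-fixing argument by which Manetti characterizes the perturbed inclusion \cite[\S3]{Man}, and it is a linear counterpart of the formal Kuranishi theorem \cite{Get18}. Manetti also relates the two kinds of transfer, by restricting the tensor formulas to symmetric tensors \cite[\S6]{Man}. Our contribution is to show that this one computation suffices for both theorems.

\subsection{Background and notation}

Vector spaces are $\Z$-graded, over a field of characteristic zero, with no finiteness assumptions. Differentials have degree $-1$, and $\Lambda V$ is the graded symmetric algebra or coalgebra on $V$. We write DGA and DGL for dg associative and dg Lie algebras. We only use the standard facts recalled below.

An \emph{$A_\infty$ structure} $\{m_n\}$ on $A$ is a codifferential $b$ on the tensor coalgebra $BA=T(sA)$, and an \emph{$L_\infty$ structure} $\{\ell_n\}$ on $\g$ is a codifferential $\delta$ on $\cC(\g)=\Lambda s\g$. The maps $m_n$ and $\ell_n$ are the components of $b$ and $\delta$ from words of length $n$ to words of length one, desuspended by the same rule in both cases. A structure is \emph{minimal} if its unary operation is zero. Morphisms are maps of dg coalgebras, and a morphism $f$ is \emph{strict} if its components $f_n$ vanish for $n\geq2$. A quasi-isomorphism between minimal algebras is an isomorphism.

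The \emph{antisymmetrization} $A^{\cL}$ of an $A_\infty$ algebra has as brackets the right hand side of (\ref{Main}), where $\chi(\sigma)$ is $\sgn(\sigma)$ times the Koszul sign. Equivalently, it is the $L_\infty$ structure for which
\[
N\colon\cC(A^{\cL})\to BA,\qquad N(v_1\wedge\dots\wedge v_n)=\sum_{\sigma\in S_n}\pm\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}
\]
is a chain map, with Koszul signs for the elements $v_k\in sA$ (\cite{LM}, \cite[\S5]{Man}).

A \emph{contraction} $(i,q,K)$ of a complex $(V,d)$ onto a graded space $H$ with zero differential consists of chain maps $i\colon H\to V$, $q\colon V\to H$ and a degree one map $K\colon V\to V$ such that
\[
qi=1,\qquad dK+Kd=1-iq,\qquad K^2=0,\qquad Ki=0,\qquad qK=0.
\]

\paragraph{Homotopy transfer} (\cite{GLS,HK}, \cite[\S\S1, 12]{Ber}). Let $(j,p,G)$ be a contraction of a DGA $A$ onto $M$, and use the same letters for the suspended maps. Write the differential of $BA$ as $d+t$, where $d$ comes from the differential of $A$ and $t$ from its product. On words of length $n$, put
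\[
\bj=j^{\otimes n},\qquad \bp=p^{\otimes n},\qquad \bG=\sum_{a+c=n-1}1^{\otimes a}\otimes G\otimes(jp)^{\otimes c}.
\]
Then $d\bG+\bG d=1-\bj\bp$ and $\bp d=0$. Since $t$ shortens words, $1+\bG t$ is invertible. The \emph{induced $A_\infty$ structure} on $M$ is the codifferential
\begin{equation}\label{Induced}
b=\bp\,t\,(1+\bG t)^{-1}\,\bj .
\end{equation}
Its components are given by the usual recursive formulas, which are the ones used in \cite{MF}; see \cite[\S12]{Ber}. In particular, $m_1=0$ and $m_2(x,y)=p(jx\cdot jy)$. The maps $j$ and $p$ extend to $A_\infty$ quasi-isomorphisms.

Likewise, a contraction $(i,q,K)$ of a DGL $L$ onto $H$ induces an $L_\infty$ structure on $H$ and an $L_\infty$ morphism $I\colon H\to L$. We only need to know that $I_1=i$ and that, for $n\geq2$, the component $I_n$ has the form $K\theta_n$ for some map $\theta_n$.

\paragraph{The PBW theorem} (\cite[App.~B]{Qui}, \cite[\S21]{FHT}). For every DGL $L$, the map
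\[
e\colon\Lambda L\to UL,\qquad e(x_1\wedge\dots\wedge x_n)=\frac1{n!}\sum_{\sigma\in S_n}\pm\,x_{\sigma(1)}\cdots x_{\sigma(n)}
\]
is a natural isomorphism of complexes. Hence $U$ preserves quasi-isomorphisms.

\paragraph{Rectification} (\cite[\S11.4]{LV}). For an $L_\infty$ algebra $\g$, the DGL $\cL\cC(\g)$ is free as a graded Lie algebra on $s^{-1}\Lambda^{\geq1}s\g$. Its enveloping algebra is $\Omega\cC(\g)$, in which the quadratic part of the differential is the desuspended reduced coproduct of $\cC(\g)$. The maps
\[
\eta_n(x_1,\dots,x_n)=\pm\,s^{-1}(sx_1\wedge\dots\wedge sx_n)
\]
form an $L_\infty$ quasi-isomorphism $\eta\colon\g\to\cL\cC(\g)$. Every $L_\infty$ morphism from $\g$ to a DGL is $\eta$ followed by a DGL morphism.

\section{The enveloping $A_\infty$ algebra by projection}

Let $(i,q,K)$ be a contraction of a DGL $(L,\partial)$ onto $H$, and let $\{\ell_n\}$ be an $L_\infty$ structure on $H$. Call an $L_\infty$ morphism $f\colon H\to L$ \emph{adapted} if $f_1=i$ and $f_n$ takes values in $K(L)$ for $n\geq2$. In that case $\ell_1=0$, because $i\ell_1=\partial i=0$, and the contraction identities give
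\begin{equation}\label{Adapted}
Kf_n=0\quad(n\geq1),\qquad qf_1=1,\qquad qf_n=0\quad(n\geq2).
\end{equation}
The morphism $I$ is adapted, so the next result contains Theorem \ref{A} except for its last sentence.

\begin{theorem}\label{Transfer}
Suppose that there is an adapted morphism $f\colon(H,\{\ell_n\})\to L$. Then the formulas (\ref{Contraction}) below define a contraction of $UL$ onto $\Lambda H$, and the induced minimal $A_\infty$ structure $\{m_n\}$ has the following properties.
\begin{enumerate}
\item[(i)] Equation (\ref{Main}) holds for all $x_1,\dots,x_n\in H$.
\item[(ii)] The map $e\colon(\Lambda H,m_2)\to U(H,\ell_2)$ is an isomorphism of algebras.
\end{enumerate}
\end{theorem}

The proof depends on one lemma.

\begin{lemma}\label{Key}
Let $(j,p,G)$ be a contraction of a DGA $A$ onto $M$, and let $F\colon(C,\delta)\to BA$ be a chain map with $\bG F=0$. Then $\bp F\colon(C,\delta)\to(BM,b)$ is a chain map.
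\end{lemma}

\noindent\textit{Proof of Lemma \ref{Key}:} Since $\bG F=0$ and $dF=F\delta-tF$, we have
\[
F-\bj\bp F=d\bG F+\bG dF=-\bG tF,
\]
that is, $F=(1+\bG t)^{-1}\bj\bp F$. By (\ref{Induced}) and $\bp d=0$,
\[
b\,\bp F=\bp tF=\bp(d+t)F=\bp F\delta. \tag*{$\square$}
\]

\noindent\textit{Proof of Theorem \ref{Transfer}:} We first write down the contraction. Identify the complex $UL$ with
\[
\Lambda L=\bigoplus_{r\geq0}\Lambda(iH)\otimes\Lambda^r(\Ker q)
\]
by means of $e$. Its differential $d$ is the derivation of $\Lambda L$ extending $\partial$. Let $\kappa$ be the derivation extending $K$. Both preserve each summand, since $\partial$ and $K$ vanish on $iH$ and take values in $\Ker q$. The derivations $d\kappa+\kappa d$ and $\kappa^2$ extend $1-iq$ and $0$. So the first is multiplication by $r$ on the $r$-th summand, and the second is zero. Therefore
\begin{equation}\label{Contraction}
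j=\Lambda i,\qquad p=\Lambda q,\qquad
G=\begin{cases}\kappa/r&\text{on the summand }r\geq1,\\ 0&\text{on the summand }r=0\end{cases}
\end{equation}
is a contraction of $UL$ onto $\Lambda H$. On $L\subseteq UL$ we have $G=K$ and $p=q$.

To prove $(i)$, consider the chain map
\[
F\colon\ \cC(H)\xrightarrow{\ f\ }\cC(L)\subseteq\cC\left((UL)^{\cL}\right)\xrightarrow{\ N\ }B(UL).
\]
The coalgebra map $f$ sends $sx_1\wedge\dots\wedge sx_n$ to $sf_1x_1\wedge\dots\wedge sf_1x_n$ plus other products of suspended values of the $f_k$, each having a factor with $k\geq2$. The map $N$ only permutes factors. By (\ref{Adapted}), $G$ kills all these factors, so $\bG F=0$. Again by (\ref{Adapted}), $p$ kills the factors with $k\geq2$ and sends $sf_1x$ to $sx$, so
\[
\bp F(sx_1\wedge\dots\wedge sx_n)=N(sx_1\wedge\dots\wedge sx_n)\in B(\Lambda H).
\]
Lemma \ref{Key} now says that $N\delta=bN$ on $\cC(H)$. Evaluate on $sx_1\wedge\dots\wedge sx_n$ and keep the words of length one. After desuspension, this is (\ref{Main}).

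For $(ii)$, the formula for $m_2$ shows that $j_*\colon(\Lambda H,m_2)\to H_*(UL)$ is an isomorphism of algebras. Since $f$ is an $L_\infty$ morphism, $i$ induces a Lie map $(H,\ell_2)\to H_*(UL)$. This extends to an algebra map $\phi\colon U(H,\ell_2)\to H_*(UL)$. Both $\phi e$ and $j_*$ send $x_1\wedge\dots\wedge x_n$ to the class of the symmetrized product of $ix_1,\dots,ix_n$, so $\phi e=j_*$. As $e$ and $j_*$ are bijective, so is $\phi$, and $e=\phi^{-1}j_*$ is multiplicative. \hfill$\square$

\begin{remark}\label{Converse}
An adapted morphism exists only when $\{\ell_n\}$ is the induced structure. Let $\pi$ denote projection onto words of length one, and write the differential of $\cC(L)$ as $d+t$. Applying $K$ and $q$ to the equation $\pi(d+t)f=\pi f\delta$, and using (\ref{Adapted}), gives
\[
\pi f=i\pi-K\pi tf,\qquad \pi\delta=q\pi tf.
\]
These are the recursions that define $I$ and the induced brackets (\cite[\S6]{Man}, \cite{Get18}).
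\end{remark}

\section{Comparison with Baranovsky's envelope}

Baranovsky's envelope $U_B(H)$ is an $A_\infty$ structure on $\Lambda H$ obtained from $\Omega\cC(H)$ by perturbation. By construction it comes with an $A_\infty$ quasi-isomorphism $U_B(H)\to\Omega\cC(H)$, and it is minimal when $H$ is \cite[\S2.3, Construction and Thm.~2(v)]{Bar}. The following completes the proof of Theorem \ref{A}.

\begin{proposition}\label{Comparison}
In the situation of Thm.~\ref{Transfer}, the $A_\infty$ algebras $U_B(H)$ and $(\Lambda H,\{m_n\})$ are isomorphic.
\end{proposition}

\begin{proof}
Write $f=\varphi\eta$ with $\varphi\colon\cL\cC(H)\to L$ a DGL morphism. Since $f_1$ and $\eta_1$ are quasi-isomorphisms, so are $\varphi$ and $U\varphi$. The composite
\[
U_B(H)\longrightarrow\Omega\cC(H)\xrightarrow{\ U\varphi\ }UL\longrightarrow(\Lambda H,\{m_n\})
\]
is then a quasi-isomorphism of minimal $A_\infty$ algebras, hence an isomorphism.
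\end{proof}

\section{The Milnor-Moore infinity theorem}\label{SecMM}

In Theorem \ref{B} the brackets are prescribed and no contraction is given. We therefore choose a contraction to suit the morphism $\eta$.

\begin{proposition}\label{Universal}
For every minimal $L_\infty$ algebra $\g$, there is a contraction of $L=\cL\cC(\g)$ onto $\g$ to which $\eta$ is adapted.
\end{proposition}

\begin{proof}
For $n\geq2$, the component $\eta_n$ takes values in $W=s^{-1}\Lambda^{\geq2}s\g$. This space contains no nonzero cycle. Indeed, if $s^{-1}c$ is a cycle, then the quadratic part of its differential vanishes, so $c$ is primitive. In characteristic zero, the primitives of $\Lambda s\g$ are $s\g$.

Enlarge $W$ to a graded complement $E$ of the cycles of $L$. Since $\eta_1$ is a quasi-isomorphism and $\ell_1=0$,
\[
L=\eta_1(\g)\oplus E\oplus\partial E.
\]
Let $i=\eta_1$ and let $q$ be the resulting projection onto $\g$. Let $K$ be the inverse of $\partial\colon E\to\partial E$, extended by zero on the first two summands. This is a contraction, and $K(L)=E\supseteq W$.
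\end{proof}

\noindent\textit{Proof of Theorem \ref{B}:} Apply Thm.~\ref{Transfer} to the contraction of Prop.~\ref{Universal} and to $f=\eta$. We obtain a contraction of $U\cL\cC(\g)=\Omega\cC(\g)$ onto $\Lambda\g$. The induced minimal $A_\infty$ algebra is thus an envelope $U_t(\g)$, and it satisfies (\ref{Main}).

By the classical Milnor-Moore theorem (\cite[Appendix]{MM}, \cite[Thm.~21.5]{FHT}), the Hurewicz map extends to an isomorphism from $U(\g,\ell_2)$ onto the Pontryagin algebra. Composing it with $e$ and using Thm.~\ref{Transfer}$(ii)$, we get an isomorphism of algebras
\[
(\Lambda\g,m_2)\xrightarrow{\ \cong\ }H_*(\Omega X;\Q)
\]
whose restriction to $\g$ is $h$. Transport $\{m_n\}$ along it. Then $m_1=0$, the product $m_2$ is the Pontryagin product, $h$ is injective, and (\ref{Main}) becomes the asserted identity. \hfill$\square$

\end{document}
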